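\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[breaklinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dist}[2]{\mathrm{d}[#1;#2]}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Quasi-Clifford to qubit mappings of optimal weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The splitting algorithm realizes any quasi-Clifford algebra (QCA) by Pauli strings on the
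fewest possible qubits, but it does not control their weight.
We determine, to leading order, the optimal trade-off between qubit number and Pauli weight
for almost all QCAs.
For $m$ generators and $(\frac12+\eps)m\le n\le m^2$ qubits, the smallest maximal weight and
the smallest average weight are both $(1+o(1))\delta n$, where $\delta$ is the rate at which
depolarizing noise has entropy $m/2n$. The optimum is attained by faithful mappings.
On exactly the minimal number $s$ of qubits, the optimal average weight is $(\delta_0+o(1))s$,
where $\delta_0\approx0.1893$ is the hashing threshold. The splitting algorithm gives $0.375\,s$.
The main step shows that the commutation matrix of sparse random Pauli strings has
asymptotically full entropy as soon as counting permits it.
Its proof uses the polynomial Freiman-Ruzsa theorem.
\end{abstract}

\maketitle

Spin systems, fermions, and stabilizer codes are all described by operators that pairwise commute
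or anti-commute. On a quantum computer these operators are written as Pauli strings. This has two costs:
the number of qubits, and the weight of the strings, which governs how hard they are to measure
or to exponentiate. For Majorana operators the second cost is well understood~\cite{BK,JKMN}.
Here we ask: with $n$ qubits available, how small can the weight be made for a general
anti-commutativity structure?

Such a structure defines a quasi-Clifford algebra (QCA)~\cite{GH}. It has generators
$\alpha_1,\dots,\alpha_m$ with $\alpha_i^2=k_i$ and
$\alpha_j\alpha_i=(-1)^{\chi_{ij}}\alpha_i\alpha_j$, where the $k_i$ are non-zero complex numbers and
$\chi$ is the adjacency matrix of a graph.
Huber~\cite{Huber} used the splitting algorithm of Gastineau-Hills to map every QCA to Pauli strings
on $s=\frac12\rank_{\F_2}\chi$ qubits, and asked for mappings of low weight.

We answer this question, to leading order, for almost all graphs. Let
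\begin{equation}\label{eq:w}
 h(\delta)=-(1-\delta)\log(1-\delta)-\delta\log\frac{\delta}{3}\,,\qquad
 w(m,n)=n'\,h^{-1}\Big(\frac{m}{2n'}\Big)\,,\qquad n'=\min(n,m^2)\,,
\end{equation}
where $h$ is inverted on $[0,\frac34]$. Counting shows that almost no graph can be realized on $n$ qubits
with weight substantially below $w(m,n)$. Our main result is that this bound is attained for all
$n\ge(\frac12+\eps)m$ (Theorem~\ref{thm:main}). For the average weight it is also attained on exactly
$s$ qubits, where it is about half of what the splitting algorithm gives (Corollary~\ref{cor:min}).
The constant that appears there, $\delta_0=h^{-1}(1)\approx0.1893$, is the hashing threshold of the
depolarizing channel~\cite{BDSW}.

The difficult range is $n=O(m)$. If the strings are chosen one after the other, then the last ones have to
satisfy about $m$ linear constraints, while a string of weight $w(m,n)$ carries only $m/2$ bits.
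We therefore draw all strings at once and show that their commutation matrix loses almost none of their entropy.

\smallskip
\noindent{\bf Notation.}
We write $\F=\F_2$, and logarithms are to base two.
Up to phases, Pauli strings on $n$ qubits form the space $V_n=(\F^2)^n$, with $X=(1,0)$ and $Z=(0,1)$.
The symplectic form $\ip pq$ equals $1$ exactly if $p$ and $q$ anti-commute,
and $W^\perp$ is the symplectic complement of $W\subseteq V_n$.
The $i$-th letter of $p$ is $p(i)$, and the weight $|p|$ is the number of non-zero letters.
A {\em random graph} is uniformly distributed on the graphs with vertices $1,\dots,m$, and
{\em with high probability} (whp) means with probability tending to one as $m\to\infty$.
Entropy, mutual information, and relative entropy are $H$, $I$, and $\KL$.
The coset $v+U$ is written $v\bmod U$.

\smallskip
\noindent{\bf Related works and Outlook.}
The minimal number of qubits is treated in Refs.~\cite{Gunderman,SY,Huber,Xu}.
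Ref.~\cite{JKMN} finds the optimal weight for the complete graph, and Ref.~\cite{Yu} lowers weights
by a heuristic search over Clifford circuits.
The closest result that we know for general graphs concerns biclique partitions.
Sharpening work of Lupanov and of Erd\H{o}s and Pyber~\cite{EP}, Ref.~\cite{KPSS} partitions every graph into
$O(m^2/\log^3m)$ bicliques, with each vertex in at most $(\frac12+o(1))m/\log m$ of them, and gives a matching counting bound.
Reading a biclique as a qubit, this is the endpoint $n=m^{2-o(1)}$ of our trade-off.
The same construction with smaller blocks covers $n/m\to\infty$ (Appendix~\ref{app:many}).
Our contribution is the range $n=O(m)$.

For matrix factorization over the reals, thresholds at the counting bound were predicted by
non-rigorous methods in Ref.~\cite{Kabashima}.
Our proof borrows the row and column increments of the cavity method~\cite{ASS},
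the decorrelation by additional observations~\cite{Montanari},
the link between biased inner products and the Freiman-Ruzsa problem~\cite{BLR},
and the leftover hash lemma~\cite{ILL}.
Its one deep input is the theorem of Gowers, Green, Manners, and Tao~\cite{GGMT}.

Several questions remain. For $n=O(m)$ our mappings are not constructive, and we do not know whether
the worst graph needs more weight than a random one. On exactly $s$ qubits, we leave the weight of
a vanishing fraction of the generators uncontrolled. Geometric locality is not addressed.

\section{Qubits versus weight}

A {\em mapping} of a graph on $n$ qubits is a list $p_1,\dots,p_m\in V_n$ whose {\em commutation matrix}
$(\ip{p_i}{p_j})_{ij}$ equals $\chi$. Sending $\alpha_i$ to $\sqrt{k_i}$ times the hermitian Pauli string $p_i$
then represents the QCA. The representation is faithful exactly if the $p_i$ are linearly independent,
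and we then call the mapping {\em faithful}. Every mapping has $2n\ge\rank\chi=2s$.

For a random graph and $0\ne u\in\F^m$, the vector $\chi u$ is uniform on the hyperplane orthogonal to $u$.
Thus $\E|\ker\chi|\le3$, and by Markov's inequality
\begin{equation}\label{eq:corank}
 m-2s=\dim\ker\chi\le\log m\qquad\text{whp}.
\end{equation}

In binary terms, the mapping of Ref.~\cite{Huber} is obtained as follows.
Take the first remaining vertex $a$, and discard it if it is isolated. Otherwise let $b$ be its first neighbor.
On a new qubit, assign $X$ to $a$, $Z$ to $b$, and $X^{\chi_{ib}}Z^{\chi_{ia}}$ to every other remaining vertex $i$.
Then remove $a$ and $b$, add $\chi_{ia}\chi_{jb}+\chi_{ib}\chi_{ja}$ to $\chi_{ij}$, and repeat.

\begin{observation}[Weight after splitting]\label{obs:split}
For a random graph, this mapping whp has average weight $(\frac38+o(1))s$, and its last string has weight $(\frac34+o(1))s$.
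\end{observation}
\begin{proof}
The choice of $a,b$ and the new letters depend only on rows $a$ and $b$. Hence the remaining graph is again uniform,
independently of the letters assigned so far.
Whp, in every step with at least $2\sqrt m$ vertices left, $b$ exists and is among the first $\sqrt m$ of them.
The vertices after $b$ receive independent uniform letters.
By Hoeffding's inequality, a qubit created when $k$ vertices remain carries $\frac34k+o(m)$ non-zero letters,
and the last string has weight $\frac38m+o(m)$.
Summing over $k=m,m-2,\dots$ gives total weight $\frac3{16}m^2+o(m^2)$.
\end{proof}

\begin{theorem}[Qubit-weight trade-off]\label{thm:main}
Fix $0<\eps<1$ and let $n=n(m)\ge m/2$. A random graph whp has the following properties.
\begin{enumerate}[(a)]
 \item Every mapping on $n$ qubits has average weight at least $(1-\eps)\,w(m,n)$.
 \item If $n\ge(\frac12+\eps)m$, there is a faithful mapping on $n$ qubits in which every string has weight
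 at most $(1+\eps)\,w(m,n)$.
\end{enumerate}
\end{theorem}

\begin{example}
On $(\frac12+o(1))m$ qubits, a random graph has a faithful mapping of maximal weight about $0.095\,m$,
while splitting produces a string of weight about $0.375\,m$.
The optimum is about $0.074\,m$ on $m$ qubits.
On $m^{1+\gamma}$ qubits with $0<\gamma\le1$, it is $(1+o(1))\,m/(2\gamma\log m)$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Put $\delta=h^{-1}(m/2n')\le\delta_0$. Since $h(\delta)/\delta$ decreases,
\begin{equation}\label{eq:wmax}
 w(m,n)=\frac{m\delta}{2h(\delta)}\le\frac{\delta_0m}{2}\,.
\end{equation}
A mapping of average weight below $w(m,n)$ thus acts on at most $m^2$ qubits, and we may assume $n=n'$.
The ratio $-\log(1-\delta)/h(\delta)$ increases and is less than $\frac12$ at $\delta_0$.
Therefore $\delta h'(\delta)=h(\delta)+\log(1-\delta)\ge h(\delta)/2$, and concavity gives
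$h((1-\eps)\delta)\le(1-\eps/2)h(\delta)$.
The number of lists of $m$ strings with average weight at most $(1-\eps)\delta n$ is at most
\[
 2^{mn\,h((1-\eps)\delta)}\le2^{(1-\eps/2)m^2/2}=o\big(2^{\binom m2}\big)\,,
\]
and each list realizes one graph.
\end{proof}

Part (b) is proven in Section~\ref{sec:mappings}.
In Sections~\ref{sec:sums}--\ref{sec:entropy} we fix $0<\delta\le\delta_0$ and write $h=h(\delta)\le1$.
Let $\mu$ be the law on $\F^2$ with mass $1-\delta$ at zero and mass $\delta/3$ at each other letter. Its entropy is $h$.
A random string with law $\mu^n$ is called {\em sparse}. All constants may depend on $\delta$.

\section{Subspaces from sums}\label{sec:sums}

Suppose that several sparse strings remain uncertain, and almost independent, after some observation $T$.
We show that a sum of these strings is then almost uniform along a subspace, and that this subspace is large.

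The Ruzsa distance of two $\F^N$-valued random variables is
$\dist S{S'}=H(\tilde S+\tilde S')-\frac12H(S)-\frac12H(S')$, where $\tilde S,\tilde S'$ are independent copies of $S,S'$.
A subspace $U$ stands here for its uniform distribution. Directly from the definition,
\begin{equation}\label{eq:distU}
 2\,\dist SU=H(S\bmod U)+\big(\dim U-H(S\mid S\bmod U)\big)\,,
\end{equation}
and both summands are non-negative.

\begin{theorem}[{\cite[Theorem 1.8 and Lemma A.2]{GGMT}}]\label{thm:pfr}
Let $S,S'$ be $\F^N$-valued random variables.
\begin{enumerate}[(a)]
\item (Polynomial Freiman-Ruzsa.) There is a subspace $U$ with $\dist SU\le6\,\dist S{S'}$.
\item (Balog-Szemer\'edi-Gowers.) If $S,S'$ are jointly distributed and $\Sigma=S+S'$, then
\[
 \sum_\sigma\Pr(\Sigma=\sigma)\,\dist{(S\mid\Sigma=\sigma)}{(S'\mid\Sigma=\sigma)}
 \le3I(S;S')+2H(\Sigma)-H(S)-H(S')\,.
\]
\end{enumerate}
\end{theorem}

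\begin{lemma}\label{lem:structure}
For every $\eta>0$ there is an integer $K$ such that the following holds whenever $M\ge1$ and $N\ge M^2$.
Let $c_1,\dots,c_K\in V_N$ and $T$ be finitely valued random variables.
Suppose that the law of $(c_1,\dots,c_K)$ is pointwise at most $M$ times that of $K$ independent sparse strings,
and that $H(\sum_{j\in J}c_j\mid T)$ depends only on $|J|$. Put
\[
 \tau=K\,H(c_1\mid T)-H(c_1,\dots,c_K\mid T)\,.
\]
Then for some $k\le K/2$, with $S=c_1+\dots+c_k$ and $\Sigma=c_1+\dots+c_{2k}$,
there is a subspace $U\subseteq V_N$, which is a function of $(T,\Sigma)$, such that
\begin{align}
 \E\dim U&\le H(S\mid T,\Sigma,S\bmod U)+\eta N+40\tau\,,\label{eq:uniform}\\
 H(c_1\mid T)&\le\tfrac h2\,\E\dim U+\eta N+40\tau\,.\label{eq:large}
\end{align}
\end{lemma}

\begin{proof}
Note that, given $T$, the mutual information between two disjoint groups of the $c_j$ is at most $\tau$.
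Let $B=5\log(3/\delta)$, choose integers $r,k_0$ with $50/r+2B/\sqrt{k_0}\le\eta$, and set $K=2^rk_0$.
The numbers $H_k=H(c_1+\dots+c_k\mid T)$ lie in $[0,2N]$. Hence some $k\in\{k_0,2k_0,4k_0,\dots,K/2\}$ has
$H_{2k}-H_k\le2N/r$. Put $S'=\Sigma+S$.
Apply Theorem~\ref{thm:pfr}(b) for each value of $T$, and then Theorem~\ref{thm:pfr}(a) for each value of $(T,\Sigma)$.
By Eq.~\eqref{eq:distU}, the resulting subspace satisfies
\begin{equation}\label{eq:theta}
 H(S\bmod U\mid T,\Sigma)+\big(\E\dim U-H(S\mid T,\Sigma,S\bmod U)\big)\le12\,(3\tau+4N/r)\,.
\end{equation}
This gives Eq.~\eqref{eq:uniform}.

Let $c=(c_1,\dots,c_k)$, and let $c_{-j}$ be this list without $c_j$. We have
$I(c;\Sigma\mid T)=H_{2k}-H(S'\mid c,T)\le2N/r+\tau$, and so
\[
 H(c_j\mid c_{-j},T,\Sigma)\ge H(c_1\mid T)-2\tau-2N/r\,.
\]
Given $(c_{-j},T,\Sigma)$, the coset $c_j\bmod U$ is determined by $S\bmod U$, whose entropy is bounded in Eq.~\eqref{eq:theta}.
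With $\mathcal F=(T,\Sigma,c_1\bmod U,\dots,c_k\bmod U)$, the chain rule thus yields
\begin{equation}\label{eq:lowerc}
 \frac1kH(c\mid\mathcal F)\ge\frac1k\sum_{j=1}^kH(c_j\mid c_{-j},\mathcal F)\ge H(c_1\mid T)-38\tau-50N/r\,.
\end{equation}

It remains to bound $H(c\mid\mathcal F)$ from above.
For each of the five subspaces $E\subseteq\F^2$, let $\lambda_E(a)=\log\big(\mu(a+E)/\mu(a)\big)$.
Its mean under $\mu$ satisfies
\[
 \bar\lambda_E=H(a\mid a\bmod E)\le\tfrac h2\dim E\,.
\]
This is clear in dimensions $0$ and $2$. In dimension $1$, the classes of $a$ modulo two different lines
determine $a$ and have equal entropy, so each has entropy at least $h/2$.

Let $U_i=\{u(i):u\in U,\ u(1)=\dots=u(i-1)=0\}$, so that $\sum_i\dim U_i=\dim U$.
The coset $c_j\bmod U$ and the first $i-1$ letters of $c_j$ determine $c_j(i)\bmod U_i$.
Revealing $c$ one position at a time and using Gibbs' inequality gives
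\[
 H(c\mid\mathcal F)\le\E\sum_{i=1}^N\sum_{j=1}^k\lambda_{U_i}(c_j(i))
 \le\frac{kh}2\,\E\dim U+\E\sum_{i=1}^N\zeta_i\,,
 \qquad\zeta_i=\sum_E\Big|\sum_{j=1}^k\big(\lambda_E(c_j(i))-\bar\lambda_E\big)\Big|\,.
\]
For independent sparse strings, the $\zeta_i$ are independent with second moments at most $B^2k$.
Their sum then has mean at most $B\sqrt kN$ and standard deviation at most $B\sqrt{kN}$.
Under the actual law it has mean at most $B\sqrt kN+MB\sqrt{kN}\le2B\sqrt kN$.
Together with Eq.~\eqref{eq:lowerc} this proves Eq.~\eqref{eq:large}.
\end{proof}

\section{Syndromes of sparse strings}\label{sec:syndromes}

Let $p\in V_n$ be sparse. Its {\em syndrome} with respect to a subspace $W\subseteq V_n$ is
$\sigma_W=p\bmod W^\perp$, or equivalently the list of all $\ip vp$ with $v\in W$.
How well a further parity can be predicted from it is measured by
\[
 \beta_W(v)=\E\Big[\,\E\big[(-1)^{\ip vp}\mid\sigma_W\big]^2\Big]\,,
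 \qquad\mathcal S_\kappa(W)=\{v\in V_n:\beta_W(v)\ge\kappa\}\,.
\]
If many parities are predictable, then little uncertainty is left:

\begin{lemma}\label{lem:predict}
Let $\kappa,\eta>0$ and let $n$ be large in terms of these.
If subspaces $W\subseteq\widehat W\subseteq V_n$ satisfy $\mu^n\big(\mathcal S_\kappa(W)+\widehat W\big)\ge\kappa$, then
\[
 H(p\mid\sigma_W)\le\tfrac h2\,(\dim\widehat W-\dim W)+3\eta n\,.
\]
\end{lemma}

\begin{proof}
Write $u=\dim\widehat W-\dim W$. Constants below do not depend on $n,W,\widehat W$.
Let $p'$ be a conditionally independent copy of $p$ given $\sigma_W$.
Then $e=p+p'$ lies in $W^\perp$, and $\beta_W(v)=\E(-1)^{\ip ve}$.

Put $\rho=1-4\delta/3$ and fix an even $\ell$ with $1+3\rho^\ell\le2^\eta$.
Draw $q_1,\dots,q_\ell$ independently from $\mu^n$ conditioned on $\mathcal S_\kappa(W)+\widehat W$.
By a fixed rule choose $v_i\in\mathcal S_\kappa(W)\cap(q_i+\widehat W)$, and let $v=v_1+\dots+v_\ell$.
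The $\ell$-fold convolution of $\mu$ has largest mass $(1+3\rho^\ell)/4$.
Hence $v$ lies in any given coset of $\widehat W$, and so in any given coset of $W$, with probability at most
$\kappa^{-\ell}|\widehat W|\,2^{\eta n}4^{-n}$.
For $g(f)=\E(-1)^{\ip vf}$, Parseval's identity on $V_n/W$ then gives
\begin{equation}\label{eq:parseval}
 \sum_{f\in W^\perp}g(f)^2\le\kappa^{-\ell}\,2^{u+\eta n}\,.
\end{equation}

Take $K$ from Lemma~\ref{lem:structure}, let $(c_j,c_j')$ for $j\le K$ be independent copies of $(p,p')$, and put $e_j=c_j+c_j'$.
By Jensen's inequality, $\E\beta_W(v)=\E_e\big(\E_{v_1}(-1)^{\ip{v_1}e}\big)^\ell\ge\kappa^\ell$, and therefore
\[
 \E\,g(e_1+\dots+e_K)=\E\,\beta_W(v)^K\ge\kappa^{\ell K}\,.
\]
Let $M=2\kappa^{-\ell K}$ and $\Lambda=\{f\in W^\perp:g(f)\ge1/M\}$.
Since $g\le1$, the event $e_1+\dots+e_K\in\Lambda$ has probability at least $1/M$.
By Eq.~\eqref{eq:parseval}, $\log|\Lambda|\le u+\eta n+O(1)$.

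Condition on this event and let $T=(c_1',\dots,c_K')$.
The event is symmetric in the $K$ pairs, so Lemma~\ref{lem:structure} applies with $N=n$.
The conditioned law has relative entropy at most $\log M$ from the original one,
under which the $c_j$ are independent given $T$. Thus $\tau\le\log M$, and
\[
 H(S\mid T)\le H(c_1+\dots+c_K\mid T)+\tau\le\log|\Lambda|+\tau\,.
\]
As $h\le1$, Eqs.~\eqref{eq:uniform} and~\eqref{eq:large} give
\begin{equation}\label{eq:conditioned}
 H(c_1\mid T)\le\tfrac h2u+2\eta n+O(1)\,.
\end{equation}

Finally we undo the conditioning. Under the original law, the probability of $c_1$ given $T$ is $2^{-\lambda(c_1)}$,
where $\lambda(q)=\log\big(\mu^n(q+W^\perp)/\mu^n(q)\big)$.
Under $\mu^n$ the function $\lambda$ has mean $H(p\mid\sigma_W)$.
Changing one letter changes it by at most $2\log(3/\delta)$, so its variance is $O(n)$ by the Efron-Stein inequality.
Under the conditioned law we therefore have
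\[
 H(c_1\mid T)\ge\E\lambda(c_1)-\log M\ge H(p\mid\sigma_W)-O(\sqrt n)\,,
\]
where the first step again uses the bound on the relative entropy.
With Eq.~\eqref{eq:conditioned} the claim follows.
\end{proof}

For a list $P=(p_1,\dots,p_m)$ of strings, write $Pp=(\ip{p_i}p)_{i\le m}\in\F^m$.
For fixed $P$ and sparse $p$, define
\begin{equation}\label{eq:Psi}
 \Psi(P)=\max_{U\subseteq\F^m}\Big(\frac{m-\dim U}2-H(Pp\bmod U)\Big)\,,
\end{equation}
where $U$ runs over all subspaces.
We now show that for $m\le2hn$ and typical $P$, every quotient of $Pp$ keeps half a bit per dimension, up to $o(n)$ bits.
This must hold for all $U$ at once, because the subspace needed later depends on $P$.

\begin{proposition}\label{prop:stable}
If $p_1,\dots,p_m\in V_n$ are independent and sparse, then
$\E\Psi(P)\le\max(0,\frac m2-hn)+o(n)$ as $n\to\infty$, uniformly in $m$.
\end{proposition}

\begin{proof}
For a subspace $L\subseteq\F^m$, let $W(L)=\{\sum_ia_ip_i:a\in L\}$ and $\psi(L)=\frac12\dim L-H(\sigma_{W(L)})$.
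Passing from $U$ to its annihilator shows that $\Psi(P)=\max_L\psi(L)$.
By the submodularity of entropy,
\begin{equation}\label{eq:super}
 \psi(L\cap L')+\psi(L+L')\ge\psi(L)+\psi(L')\,.
\end{equation}
Let $\Psi_j$ be the maximum of $\psi$ over the subspaces of $\F^j$, the span of the first $j$ coordinates.
By Eq.~\eqref{eq:super} there is a smallest maximizer $L_j$. By the same inequality, $L_j\cap L_{j+1}$ is a maximizer in $\F^j$,
so $L_j\subseteq L_{j+1}$.
Intersecting $L_{j+1}$ with $\F^j$ shows that $\Psi_j\le\Psi_{j+1}\le\Psi_j+\frac12$.
It thus suffices to treat $m=\lfloor2hn\rfloor$.
Put $W_j=W(L_j)$ and $\widehat W_j=W(\F^j)$. These depend only on $p_1,\dots,p_j$.

Fix $\eta>0$, and let $d=\lceil1/\eta\rceil$ and $\kappa=4^{-d}\le\eta$.
Call step $j$ {\em long} if $\dim L_{j+1}-\dim L_j>d$. There are at most $\eta m$ long steps.
We claim that if step $j$ is not long and $\Psi_{j+1}>\Psi_j$, then
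\begin{equation}\label{eq:hit}
 p_{j+1}\in\mathcal S_\kappa(W_j)+\widehat W_j\,.
\end{equation}
Indeed, $L'=L_{j+1}\cap\F^j$ then has codimension one in $L_{j+1}$, and $\psi(L')<\psi(L_{j+1})$.
An element of $L_{j+1}\setminus L'$ thus gives some $v\in p_{j+1}+\widehat W_j$ with $H(\ip vp\mid\sigma_{W(L')})<\frac12$.
The binary entropy of $x\le\frac12$ is at least $2x$. Hence the best guess of $(-1)^{\ip vp}$ from $\sigma_{W(L')}$
errs with probability at most $\frac14$, and has correlation at least $\frac12$ with it.
Write $W(L')=W_j\oplus W'$, where $\dim W'\le d-1$.
For each value of $\sigma_{W_j}$, the guess is a combination of the characters $(-1)^{\ip{v'}p}$, $v'\in W'$, with
coefficients in $[-1,1]$. So some $v'\in W'$ satisfies
\[
 \E\,\Big|\E\big[(-1)^{\ip{v+v'}p}\mid\sigma_{W_j}\big]\Big|\ge2^{-d}\,.
\]
Then $v+v'\in\mathcal S_\kappa(W_j)$ by the Cauchy-Schwarz inequality, which proves the claim.

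Suppose that, given $p_1,\dots,p_j$, the event~\eqref{eq:hit} has probability at least $\kappa$.
We have $\dim\widehat W_j-\dim W_j\le j-\dim L_j$ and $h\le1$. For large $n$, Lemma~\ref{lem:predict} gives
\[
 \Psi_j=\tfrac12\dim L_j-hn+H(p\mid\sigma_{W_j})\le\tfrac j2-hn+3\eta n\le3\eta n\,.
\]
So whenever $\Psi_j>3\eta n$, an increase in a step that is not long has conditional probability below $\kappa$.
It follows that $\E\Psi_m\le3\eta n+\frac12+\frac12(\eta+\kappa)m\le5\eta n+1$.
\end{proof}

\section{Entropy of the commutation matrix}\label{sec:entropy}

Let $P$ be an $m\times n$ array of independent letters with law $\mu$.
Its rows $p_i\in V_n$ and its columns $c_j=(x_j,z_j)\in V_m\cong\F^m\times\F^m$ are sparse.
The commutation matrix of the rows is
\[
 \Gamma=\Gamma_{m,n}=\sum_{j=1}^n\big(x_jz_j^T+z_jx_j^T\big)\,.
\]
On the line $m=2hn$, the array has entropy $m^2/2$. This is just enough for $\Gamma$ to have full entropy.

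\begin{theorem}[Full entropy at the counting bound]\label{thm:entropy}
Let $2h=a/b$ with positive integers $a,b$. For $m=at$, $n=bt$, and $t\to\infty$,
\[
 H(\Gamma_{m,n})=\tfrac12m^2-o(m^2)\,.
\]
\end{theorem}

To prove this, we compare the effect of adding a row with that of adding a column.
Let $p$ be a further sparse row and $y=Pp$, so that $(\Gamma,y)$ is equivalent to $\Gamma_{m+1,n}$. Define
\[
 D(m,n)=H(P\mid\Gamma)=mnh-H(\Gamma)\,,\qquad R(m,n)=H(y\mid\Gamma)\,,\qquad C(m,n)=H(c_1\mid\Gamma)\,.
\]
Once some columns are known, $\Gamma$ is equivalent to the commutation matrix of the remaining array.
The chain rule then gives
\begin{gather}
 D(m+1,n)-D(m,n)=hn-R(m,n)\,,\qquad D(m,n)-D(m,n-1)=C(m,n)\,,\label{eq:increments}\\
 H(c_1,\dots,c_K\mid\Gamma)=\sum_{j=0}^{K-1}C(m,n-j)\,.\label{eq:columns}
\end{gather}
For given $K$, write $\mathbf c=(c_1,\dots,c_K)$ and
\[
 \tau(m,n)=K\,C(m,n)-H(\mathbf c\mid\Gamma)\,,\qquad\iota(m,n)=I(\mathbf c;y\mid\Gamma)\,.
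\]
Both will be small on average. The key inequality says that uncertain columns force a new row to have excess entropy.

\begin{proposition}\label{prop:local}
For every $0<\eta\le1$ there are $K$ and $A$ such that, for large $n$ and $|m-2hn|\le\eta n$,
\begin{equation}\label{eq:local}
 C\le2h\,(R-hn)+13\eta n+A(\tau+\iota)\,.
\end{equation}
\end{proposition}

\begin{proof}
The matrix $\Gamma$ is a symmetric function of the columns.
We may thus apply Lemma~\ref{lem:structure} to $\mathbf c$ with $T=\Gamma$, $N=m$, and $M=1$.
This gives $k,S,\Sigma,U$, with error term $\xi=\eta m+40\tau\le3\eta n+40\tau$.
Write $S=(S_x,S_z)$ and let $U_x,U_z\subseteq\F^m$ be the two projections of $U$, so that $\dim U\le\dim U_x+\dim U_z$.

\smallskip
{\em Step 1: adding $S_x$ to $y$.}
We have $y+S_x=P(p+q)$, where $q$ is $Z$ on the first $k$ qubits.
Qubit permutations and single-qubit symplectic maps preserve both $\mu^n$ and the symplectic form.
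So for fixed $v$, the law of $(\Gamma,Pv)$ depends only on $|v|$.
Each of $|p|$ and $|p+q|$ is a binomial variable with parameters $(n-k,\delta)$ plus an independent variable in $\{0,\dots,k\}$.
Their laws are thus at total variation distance $O(k/\sqrt n)$.
Conditioning on a weight changes an entropy by at most $\log(n+1)$, and $H(Pv\mid\Gamma)\le m$.
Hence $R=H(y+S_x\mid\Gamma)+o(n)$.

Now condition on $\Sigma$, and split $y+S_x$ into its class modulo $U_x$ and its position within this class.
Since $S\bmod U$ determines $S_x\bmod U_x$, further conditioning gives
\begin{equation}\label{eq:split}
 R\ge H(y\bmod U_x\mid\Gamma,\mathbf c)+H(S_x\mid\Gamma,\Sigma,S\bmod U,y)-o(n)\,.
\end{equation}

\smallskip
{\em Step 2: entropy along $U_x$.}
The variables $S,\Sigma,U$ are functions of $(\Gamma,\mathbf c)$.
Removing $y$ from the last condition in Eq.~\eqref{eq:split} therefore raises that entropy by at most $\iota$.
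Given $S\bmod U$ and $S_x$, there remain $|U|/|U_x|$ possibilities for $S$. By Eq.~\eqref{eq:uniform},
\begin{equation}\label{eq:along}
 H(S_x\mid\Gamma,\Sigma,S\bmod U,y)\ge\E\dim U_x-\xi-\iota\,.
\end{equation}

\smallskip
{\em Step 3: entropy modulo $U_x$.}
Let $(P',p')$ be a conditionally independent copy of $(P,p)$ given $(\Gamma,y)$.
Then $(P',p')$ has the law of $(P,p)$, the commutation matrix of $P'$ is $\Gamma$, and $y=P'p'$. Moreover,
\[
 I(p';P',\mathbf c)=I(p';\mathbf c\mid P')\le I(P',p';\mathbf c\mid\Gamma)=\iota\,.
\]
Marton's inequality~\cite{Marton} states that any law $\nu$ on $V_n$ can be coupled to the product law $\mu^n$
with expected Hamming distance at most $\sqrt{n\,\KL(\nu\|\mu^n)}$.
Apply it to the law of $p'$ for each value of $(P',\mathbf c)$.
This gives a sparse string $p''$, independent of $(P',\mathbf c)$, with $\E|p'+p''|\le\sqrt{n\iota}$.
The function $h(\cdot)$ is bounded and vanishes continuously at zero. So for some $A_0=A_0(\eta)$,
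\[
 H(p'+p'')\le n\,h\big(\min(\sqrt{\iota/n},\tfrac34)\big)\le\eta n+A_0\iota\,.
\]
The subspace $U_x$ is a function of $(P',\mathbf c)$. By the definition~\eqref{eq:Psi},
\begin{align}
 H(y\bmod U_x\mid\Gamma,\mathbf c)&\ge H(P'p''\bmod U_x\mid P',\mathbf c)-H(p'+p'')\nonumber\\
 &\ge\tfrac12(m-\E\dim U_x)-\E\Psi(P')-\eta n-A_0\iota\,.\label{eq:across}
\end{align}

\smallskip
Proposition~\ref{prop:stable} gives $\frac m2-\E\Psi(P')\ge hn-\frac12\eta n-o(n)$.
Inserting Eqs.~\eqref{eq:along} and~\eqref{eq:across} into Eq.~\eqref{eq:split}, we obtain for large $n$
\[
 R-hn\ge\tfrac12\E\dim U_x-\xi-2\eta n-(A_0+1)\iota\,.
\]
Taking $X$ instead of $Z$ in Step 1 gives the same bound with $U_z$.
By averaging the two, it also holds with $\frac14\E\dim U$ in place of $\frac12\E\dim U_x$.
Finally, Eq.~\eqref{eq:large} reads $C\le\frac h2\E\dim U+\xi$. With $h\le1$ this yields
\[
 C\le2h(R-hn)+3\xi+4\eta n+2(A_0+1)\iota\,,
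\]
and Eq.~\eqref{eq:local} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
We have to show that $D(at,bt)=o(t^2)$.
Fix $\eta$, take $K,A$ from Proposition~\ref{prop:local}, and then fix a large integer $\ell$.
For a function $f$ let
\[
 \bar f(m,n)=\ell^{-2}\sum_{0\le i,j<\ell}f(m+i,n+j)\,.
\]
In what follows $t$ is large in terms of $\ell$. Implied constants may depend on $a,b,K,A$, but not on $\ell$.

Near $(at,bt)$, the functions $C$ and $\Delta=R-hn$ are $O(t)$.
A unit shift of an argument therefore changes $\bar C$ and $\bar\Delta$ by $O(t/\ell)$.
The first $K$ letters of a new row carry at most $2K$ bits, so Eq.~\eqref{eq:columns} gives
\[
 \tau=\sum_{j=0}^{K-1}\big(C(m,n)-C(m,n-j)\big)\,,\qquad
 \iota\le2K+\sum_{j=0}^{K-1}\big(C(m,n-j)-C(m+1,n-j)\big)\,.
\]
Hence $\bar\tau$ and $\bar\iota$ are $O(t/\ell)$.
Now add $a$ rows and $b$ columns. By Eq.~\eqref{eq:increments}, and then by Eq.~\eqref{eq:local} with $2hb=a$,
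\begin{align*}
 \bar D(at+a,bt+b)-\bar D(at,bt)&=b\,\bar C(at,bt)-a\,\bar\Delta(at,bt)+O(t/\ell)\\
 &\le13\eta b^2t+O(t/\ell)\,.
\end{align*}
Sum over $t$, and note that $|D-\bar D|=O(\ell t)$ by Eq.~\eqref{eq:increments}. This shows that
\[
 \limsup_{t\to\infty}D(at,bt)/t^2\le7\eta b^2+O(1/\ell)\,.
\]
Let first $\ell\to\infty$ and then $\eta\to0$.
\end{proof}

\section{Mappings of optimal weight}\label{sec:mappings}

By Theorem~\ref{thm:entropy}, sparse strings realize at least a fraction $2^{-o(m^2)}$ of all graphs.
A few additional qubits raise this to almost all graphs. The argument is that of the leftover hash lemma~\cite{ILL},
applied row by row.

\begin{lemma}\label{lem:hash}
Let $\Gamma$ be a random $m\times m$ adjacency matrix, of any law, with $H(\Gamma)=\binom m2-o(m^2)$.
There are random strings $q_1,\dots,q_m$ on $o(m)$ qubits, jointly distributed with $\Gamma$,
such that the law of $(\Gamma_{ij}+\ip{q_i}{q_j})_{ij}$ is at total variation distance $o(1)$ from the uniform law.
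\end{lemma}

\begin{proof}
Let $\theta=\binom m2-H(\Gamma)+m$ and $r=\lceil(m\theta)^{1/3}\rceil$.
Then $m^{2/3}\le r=o(m)$ and $\theta=o(r^2)$.
Put $\gamma_i=(\Gamma_{ij})_{j<i}$ and $e_i=\log\big(2^{i-1}\Pr(\gamma_i\mid\gamma_1,\dots,\gamma_{i-1})\big)$.
We have $\sum_i\E e_i=\theta-m$. The negative part of each $e_i$ has mean at most $1$, because $x\log(1/x)\le1$.
Call $i$ {\em bad} if $e_i>r/2$. The expected number of bad indices is at most $2\theta/r=o(r)$,
so whp there are at most $r$ of them.

For bad $i$, let $\gamma_i'$ be a fresh uniform vector, and otherwise let $\gamma_i'=\gamma_i$.
Each replacement is realized by one new qubit, which carries $X$ for $i$ and $Z$ for those $j<i$ with $\gamma'_{ij}\ne\gamma_{ij}$.
Given $(\gamma_j,\gamma_j')_{j<i}$, the law $\nu$ of $\gamma_i'$ has all masses at most $2^{1-i}(2^{r/2}+1)$.
Its Fourier coefficients $\hat\nu(u)=\sum_\gamma\nu(\gamma)(-1)^{u\cdot\gamma}$ thus satisfy $\sum_u\hat\nu(u)^2\le2^{r/2}+1$.

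On $r$ further qubits, give each $i$ an independent uniform string $(x_i,z_i)\in\F^r\times\F^r$.
Row $i$ of the resulting matrix is
\[
 \gamma_i''=\big(\gamma'_{ij}+x_j\cdot z_i+z_j\cdot x_i\big)_{j<i}\,.
\]
Condition on $x_1,\dots,x_m$ and on $(\gamma_j,\gamma_j',z_j)_{j<i}$. This fixes the earlier rows.
The Fourier coefficient of $\gamma_i''$ at $u\neq0$ has modulus $|\hat\nu(u)|$ if $\sum_ju_jx_j=0$, and vanishes otherwise.
The first case has probability $2^{-r}$, independently of $\nu$.
By the Cauchy-Schwarz inequality, the expected total variation distance of the conditional law of $\gamma_i''$
from the uniform law is at most
\[
 \tfrac12\big(2^{-r}(2^{r/2}+1)\big)^{1/2}\le2^{-r/4}\,.
\]
Summing over the rows gives distance at most $m2^{-r/4}=o(1)$.
If more than $2r$ qubits were used, we set all $q_i=0$, which changes the law by $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
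First we deal with faithfulness. The linear dependencies among the strings of a mapping lie in $\ker\chi$.
Pick a string that occurs in a dependency and append $Z$ to it on a new qubit.
This keeps the commutation matrix and lowers the dimension of the space of dependencies by one.
By Eq.~\eqref{eq:corank}, whp any mapping is made faithful with at most $\log m$ extra qubits and extra weight.
Since $w(m,n)=\Omega(m/\log m)$, the extra weight is negligible.

By passing to subsequences, we may assume that $n/m$ tends to a limit $\omega\in[\frac12+\eps,\infty]$.
The case $\omega=\infty$ is Proposition~\ref{prop:many}, so let $\omega$ be finite.
Then $w(m,n)/m\to\phi(\omega)$ for the continuous function $\phi(x)=x\,h^{-1}\big(\frac1{2x}\big)$.
Choose a rational $b/a\in[\frac12,\omega)$ with $\phi(b/a)<(1+\eps)\phi(\omega)$, and define $\delta\le\delta_0$ by $2h(\delta)=a/b$.

Let $t=\lceil m/a\rceil$ and draw $m$ independent sparse strings on $bt$ qubits.
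By Hoeffding's inequality, whp all of them have weight at most $\phi(b/a)m+o(m)$.
Their commutation matrix arises from $\Gamma_{at,bt}$ by deleting $O(m)$ entries.
By Theorem~\ref{thm:entropy} it has entropy $\binom m2-o(m^2)$.
Append the strings from Lemma~\ref{lem:hash}.
The result uses $bm/a+o(m)\le n-\log m$ qubits, whp has maximal weight at most $\phi(b/a)m+o(m)$,
and realizes a graph whose law is within $o(1)$ of the uniform one.
Thus all but a fraction $o(1)$ of the graphs have such a mapping.
\end{proof}

\section{Weight reduction by Clifford unitaries}

Two faithful mappings of the same graph on the same qubits differ by a Clifford unitary, up to signs.
Indeed, the linear bijection between their spans preserves the symplectic form. By Witt's theorem it extends to a
symplectic map of $V_n$, and every symplectic map is induced by a Clifford unitary.
This lets us improve the output of the splitting algorithm without adding a single qubit.

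\begin{corollary}[Minimal number of qubits]\label{cor:min}
Fix $0<\eps<1$. For a random graph, whp some Clifford unitary turns the output of the splitting algorithm on $s$ qubits
into a mapping in which all but at most $\eps m$ strings have weight at most $\delta_0s$.
The smallest average weight of a mapping on $s$ qubits is whp $(\delta_0+o(1))s$.
\end{corollary}

\begin{proof}
Let $q_1,\dots,q_m\in V_s$ be the output and let $m'=\lceil(1-\eps)m\rceil$.
The probability that $\ker\chi$ contains a non-zero vector supported on the first $m'$ coordinates is at most $2^{m'-m+1}$.
So whp $q_1,\dots,q_{m'}$ are linearly independent.
By Eq.~\eqref{eq:corank}, whp $s\ge n$, where $n=\lceil(m-\log m)/2\rceil\ge(\frac12+\frac\eps4)m'$.
Apply Theorem~\ref{thm:main}(b) with $\eps/4$ to the random graph induced on the first $m'$ vertices.
By Eq.~\eqref{eq:wmax}, it has a faithful mapping on $n\le s$ qubits with weights at most
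$(1+\frac\eps4)\delta_0m'/2\le\delta_0s$.
A Clifford unitary on $s$ qubits sends $q_1,\dots,q_{m'}$ to this mapping.
The other strings have weight at most $s$, so the average weight is at most $(\delta_0+\eps)s$.
The matching lower bound is Theorem~\ref{thm:main}(a) for $\lceil m/2\rceil\ge s$ qubits.
\end{proof}

The same reasoning shows how far a generic set of Pauli strings can be sparsified.

\begin{corollary}[Random Pauli strings]
Fix $0<\eps<1$ and draw $m$ independent uniform Pauli strings on $n\ge(\frac12+\eps)m$ qubits.
Whp some Clifford unitary brings all their weights to at most $(1+\eps)w(m,n)$,
and none brings their average weight below $(1-\eps)w(m,n)$.
\end{corollary}

\begin{proof}
The strings are linearly independent except with probability at most $2^{m-2n}$.
As long as the first $i-1$ strings are linearly independent, their symplectic products with the $i$-th are uniform.
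The law of their graph is thus within $o(1)$ of the uniform one, and Theorem~\ref{thm:main} and Witt's theorem apply.
\end{proof}

\appendix

\section{Mappings with many qubits}\label{app:many}

With superlinearly many qubits, the counting bound is met by an explicit mapping that works for every graph.
The construction is the biclique partition of Ref.~\cite{KPSS}, with the block size adapted to $n$.

\begin{proposition}\label{prop:many}
If $n/m\to\infty$, then every graph on $m$ vertices has a mapping on $o(n)$ qubits with maximal weight
at most $(1+o(1))\,w(m,n)$.
\end{proposition}

\begin{proof}
Let $r=n'/m\le m$. Since $h^{-1}(x)\sim x/\log(1/x)$ as $x\to0$, we have $w(m,n)\sim m/(2\log r)$.
Divide the vertices into $\lceil m/t\rceil$ blocks of size at most $t=\lfloor\log r-2\log\log r\rfloor$.
Orient all pairs of blocks so that each block points to at most $\frac12\lceil m/t\rceil$ others.

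For each non-empty subset $J$ of a block, introduce a qubit on which the vertices of $J$ carry $X$.
For each block to which the block of a vertex $i$ points, give $i$ the letter $Z$ on the qubit labeled by its
neighbors in that block. Do the same for the neighbors $j<i$ in its own block. Empty sets are skipped.

No vertex receives two letters on one qubit. Two adjacent vertices anti-commute on exactly one qubit,
and two non-adjacent vertices on none. The number of qubits is at most $m2^t\le n/\log^2r$.
Since $2^t\le m/\log^2r$, every weight is at most
\[
 2^{t-1}+1+\tfrac12\lceil m/t\rceil=(1+o(1))\frac{m}{2\log r}\,.\qedhere
\]
\end{proof}

\end{document}
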